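\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}
\usepackage[a4paper, total={6in, 8in}]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{rmk}[thm]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\ev}{ev}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}

\begin{document}

\title[The failure of definable Grauert]{A short proof that the definable
Grauert Direct Image Theorem fails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Esnault and Kerz showed that projective direct images do not preserve
coherence in o-minimal complex geometry. We reprove their theorem by computing
one double integral in two ways. The computation shows that large monodromy
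forces a section to wind many times around zero, which o-minimality forbids.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Building on work of Peterzil and Starchenko~\cite{PS09}, Bakker, Brunebarbe
and Tsimerman~\cite{BBT23} developed a theory of coherent sheaves on complex
analytic spaces definable in an o-minimal structure. In this theory the direct
image of a coherent sheaf under a finite morphism is coherent. Esnault and
Kerz~\cite[Thm.~1.1]{EK26} discovered that the same statement is false for
smooth projective morphisms.

Their counterexample is the line bundle attached to a family of rank one local
systems parametrized by $\C^\times$. Assuming coherence of direct images, they
carry out Simpson's Quot scheme construction in the definable category and
conclude that the classifying map from $\C^\times$ to the Picard variety is
definable. The definable Chow Theorem makes this map algebraic, hence
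constant, while Hodge theory shows that it is not constant.

In this note we keep their line bundle and look directly at its sections. We
use no moduli space, no algebraization theorem and no Hodge theory.

Throughout, ``definable'' refers to an arbitrary fixed o-minimal expansion of
$\R_{\rm an}$, and direct images are taken on the definable sites unless we
say otherwise.

\begin{thm}\label{thm:main}
Let $Y\subset\mathbb P^r_\C$ be a smooth projective variety with
$H_1(Y,\mathbb Q)\ne0$, let $S=\mathbb A^1_\C\setminus\{0\}$, and let
$f\colon X=Y\times S\to S$ be the projection. There is a semialgebraically
definable analytic line bundle $\mathcal L$ on $X$ such that, for every
sufficiently large $n$, the sheaf $f_*\mathcal L(n)$ is not of finite type. In
particular, the direct image of the definable coherent sheaf $\mathcal L(n)$
under the smooth projective morphism $f$ is not definable coherent.
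\end{thm}

The twist is by the pullback of $\mathcal O_{\mathbb P^r}(1)$. As the
embedding is arbitrary and every algebraic line bundle on $X$ comes from $Y$,
this covers all relatively very ample algebraic line bundles on $X$.

\begin{rmk}
Theorem~\ref{thm:main} is slightly sharper than the statement in~\cite{EK26},
which says that $f_*\mathcal L(n)$ fails to be coherent for at least one
$n>0$.
\end{rmk}

The idea of the proof is as follows. We pull back a section of $\mathcal L(n)$
on $Y\times\{s\}$ to a thin annulus around a loop in $Y$. This gives a
meromorphic function $g$ on a horizontal strip with $g(z+1)=s\,g(z)$. The
model is $g(z)=s^z$, whose argument grows at the rate $\log|s|$ in the
vertical direction. By Fubini's theorem, every non-zero $g$ has this same rate
on average. In a definable family the variation of the argument is bounded, so
definable sections vanish on the annulus once $|s|$ is large, see
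Proposition~\ref{prop:wind}. If $f_*\mathcal L(n)$ were of finite type, this
vanishing would spread to all $s$ by the identity theorem. But near $s=1$
there are enough sections to generate $\mathcal L(n)$.

That non-unitary monodromy can obstruct the existence of definable sections is
known from~\cite[Example~3.2]{BBT23}, see also~\cite[Sec.~5]{Dem26}. In that
example the monodromy is fixed and one approaches a puncture, whereas here the
loop is fixed and the monodromy grows. Uniform bounds for the variation of the
argument in definable families are used by Binyamini and
Novikov~\cite{BN19}. The double integral is an instance of the classical
length--area method.

\section{Preliminaries}

We list the standard results on which the proof relies.

\subsection{Reminder on definable sets and sheaves}

We need two properties of definable sets.
\begin{itemize}
\item[(D1)] A definable set has finitely many connected components, each of
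them definable. In a definable family of sets the number of components is
bounded. This holds in every o-minimal structure on the real field, in
particular for semialgebraic sets~\cite[Ch.~3, (2.18), (3.6)]{vdD98}.
\item[(D2)] Let $K$ be a compact semialgebraic subset of a smooth complex
algebraic variety. A holomorphic map from a neighborhood of $K$ to a complex
algebraic variety is definable on $K$. Indeed, $K$ is covered by finitely many
small boxes on which the map is given by restricted analytic functions, and
these generate $\R_{\rm an}$.
\end{itemize}

Our conventions on sheaves are those of~\cite[Sec.~2]{BBT23}. The definable
site consists of the definable open subsets with their \emph{finite}
coverings, and $\mathcal O$ is the sheaf of definable holomorphic functions.
An $\mathcal O$-module is \emph{of finite type} if it is generated by finitely
many sections on each member of some finite definable open covering. Coherent
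modules are of finite type by definition. Definable line bundles are coherent
by~\cite[Thm.~2.21]{BBT23}; this is needed only to phrase the last sentence of
Theorem~\ref{thm:main}.

\subsection{Two classical theorems}

The following results do not involve definability. The first is due to
\'E.~Cartan, see~\cite[Ch.~12, Thm.~2.2]{dC92}. The second is the relative
Theorem~A of Grauert and Remmert~\cite{GR58}, see
also~\cite[Ch.~IV, Thm.~2.1]{BS76}.
\begin{itemize}
\item[(C1)] On a compact Riemannian manifold, every non-trivial free homotopy
class of loops contains a closed geodesic.
\item[(C2)] Let $Y\subset\mathbb P^r_\C$ be a projective variety, $S$ a
complex manifold, $s_0\in S$ a point and $\mathcal G$ a coherent analytic
sheaf on $Y\times S$. For all sufficiently large $n$, the sheaf
$\mathcal G(n)$ is generated at the points of $Y\times\{s_0\}$ by its
holomorphic sections over $Y\times D$, for some open neighborhood $D$
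of~$s_0$.
\end{itemize}

\section{The Construction}\label{sec:const}

\subsection{Definability bounds the monodromy}

For $\varepsilon>0$ consider the strip and the rectangle
\[
B=\{z\in\C : |\operatorname{Im}z|<2\varepsilon\},\qquad
Q=\{x+it : 0\le x\le1,\ 0\le t\le\varepsilon\}.
\]

\begin{prop}\label{prop:wind}
Let $U\subset\C^\times$ be definable and let $P\subset Q$ be finite. For
$s\in U$ let $g_s$ be a meromorphic function on $B$, without poles in
$Q\setminus P$, such that
\[
g_s(z+1)=s\,g_s(z).
\]
If $(z,s)\mapsto g_s(z)$ is definable on $(Q\setminus P)\times U$, then the
set of $s\in U$ with $g_s\not\equiv0$ is bounded.
\end{prop}

\begin{proof}
By (D1) there is an integer $N$ such that each of the sets
\[
E_{x,s}=\{t\in[0,\varepsilon] : x+it\notin P,\ g_s(x+it)\in\R\},
\qquad x\in[0,1],\ s\in U,
\]
has at most $N$ connected components. Fix $s$ with $g=g_s\not\equiv0$ and put
$h=\operatorname{Re}(g'/g)$. As $g'/g$ has only finitely many poles in $Q$,
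all of them simple, $h$ is integrable over $Q$. Away from the zeros and poles
of $g$, the Cauchy--Riemann equations give
\[
h(x+it)=\frac{\partial}{\partial x}\log|g(x+it)|
       =\frac{\partial}{\partial t}\arg g(x+it).
\]
We integrate $h$ along the horizontal and the vertical segments crossing $Q$,
omitting the finitely many which meet $P$ or a zero of $g$.

On a horizontal segment we find
\[
\int_0^1h(x+it)\,dx=\log|g(1+it)|-\log|g(it)|=\log|s|.
\]
On a vertical segment choose a continuous argument $\alpha(t)$ of $g(x+it)$.
Then $E_{x,s}=\alpha^{-1}(\pi\Z)$, and $\alpha$ is constant on each component
of this set. So the interval $\alpha([0,\varepsilon])$ contains at most $N$
multiples of $\pi$, whence
\[
\int_0^\varepsilon h(x+it)\,dt=\alpha(\varepsilon)-\alpha(0)\le\pi(N+1).
\]
Fubini's theorem now yields $\varepsilon\log|s|=\iint_Qh\le\pi(N+1)$.
\end{proof}

\subsection{The line bundle and the annulus}\label{subsec:fam}

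Let $Y$, $S$ and $X$ be as in Theorem~\ref{thm:main}. We first write down the
line bundle of~\cite{EK26} by means of a cocycle. Since $H_1(Y,\Z)$ is
finitely generated of positive rank, there is a surjection
$\chi\colon\pi_1(Y)\to\Z$. Let $\tilde Y\to Y$ be the associated infinite
cyclic covering, and let $T$ be the deck transformation corresponding
to~$1\in\Z$.

By compactness, $Y$ is covered by finitely many semialgebraic open sets $V_j$
over which there are continuous sections $\sigma_j\colon V_j\to\tilde Y$. On
$V_j\cap V_k$ we have $\sigma_j=T^{a_{jk}}\sigma_k$ for a locally constant
integer valued function $a_{jk}$, which is semialgebraic by (D1). The cocycle
$s^{a_{jk}}$ on the covering $(V_j\times S)_j$ therefore defines a
semialgebraically definable analytic line bundle $\mathcal L$ on $X$.

Thus a section $\theta$ of $f_*\mathcal L(n)$ over a definable open set
$U\subset S$ is a collection of definable holomorphic sections $\theta_j$ of
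$\mathcal O(n)$ over $V_j\times U$ with $\theta_j=s^{a_{jk}}\theta_k$. These
relations say that the formula
\[
\tilde\theta(T^m\sigma_j(y),s)=s^m\theta_j(y,s),\qquad m\in\Z,\ y\in V_j,
\]
gives a well-defined holomorphic section $\tilde\theta$ of the pullback of
$\mathcal O(n)$ to $\tilde Y\times U$. It satisfies
\begin{equation}\label{eq:theta}
\tilde\theta(T\tilde y,s)=s\,\tilde\theta(\tilde y,s).
\end{equation}

Next, equip $Y$ with the restriction of the Fubini--Study metric. By (C1)
there is a closed geodesic $\gamma\colon\R/\Z\to Y$ with $\chi(\gamma)=1$. It
is real analytic, because it solves a real analytic differential equation. So
it extends to a holomorphic map $\gamma\colon B\to Y$ of period $1$, where $B$
is the strip above for some $\varepsilon>0$. As $B$ is simply connected,
$\gamma$ lifts to a holomorphic map $\tilde\gamma\colon B\to\tilde Y$, and
$\chi(\gamma)=1$ means that
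\begin{equation}\label{eq:gamma}
\tilde\gamma(z+1)=T\tilde\gamma(z).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:main}}

Put $y_0=\gamma(0)$ and choose a linear form $\ell$ on $\mathbb P^r$ with
$\ell(y_0)\ne0$. Evaluation at $y_0$ defines an $\mathcal O_S$-linear map
\[
\ev\colon f_*\mathcal L(n)\to\mathcal O_S,\qquad
\ev(\theta)(s)=(\tilde\theta/\ell^n)(\tilde\gamma(0),s).
\]

\begin{claim}\label{claim:far}
For every section $\theta$ of $f_*\mathcal L(n)$ over a definable open set
$U\subset S$, the set of $s\in U$ with $\ev(\theta)(s)\ne0$ is bounded.
\end{claim}

\begin{proof}
Since $\ell(\gamma(0))\ne0$, the set $P=\{z\in Q:\ell(\gamma(z))=0\}$ is
finite, and the functions
\[
g_s(z)=(\tilde\theta/\ell^n)(\tilde\gamma(z),s),\qquad s\in U,
\]
are meromorphic on $B$ without poles in $Q\setminus P$. By~\eqref{eq:theta}
and~\eqref{eq:gamma} they satisfy $g_s(z+1)=s\,g_s(z)$. Cut $Q$ into finitely
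many closed rectangles, each of which is mapped by $\tilde\gamma$ into one
sheet $T^m\sigma_j(V_j)$. On such a rectangle
$g_s(z)=s^m(\theta_j/\ell^n)(\gamma(z),s)$, and $\gamma|_Q$ is definable by
(D2). Hence $g_s(z)$ is definable on $(Q\setminus P)\times U$. As
$\ev(\theta)(s)=g_s(0)$, the claim follows from Proposition~\ref{prop:wind}.
\end{proof}

\begin{claim}\label{claim:near}
For every sufficiently large $n$ there is a section $\theta$ of
$f_*\mathcal L(n)$ over a disc around $1$ with $\ev(\theta)(1)\ne0$.
\end{claim}

\begin{proof}
By (C2) there are a disc $D\subset S$ around $1$ and a holomorphic section
$\theta$ of $\mathcal L^{\rm an}(n)$ over $Y\times D$ which does not vanish at
$(y_0,1)$. As in~\cite{EK26}, we make it definable by passing to a smaller
disc $D'\Subset D$ around $1$. Namely, cover $Y$ by finitely many
semialgebraic open sets $W$, each relatively compact in some $V_j$. Then
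$\theta$ is definable on each $W\times D'$ by (D2), hence on $Y\times D'$.
\end{proof}

Let $n$ be as in Claim~\ref{claim:near}. Let $Z\subset S$ be the set of points
$s$ such that $\ev(\theta)(s)=0$ for all sections $\theta$ of
$f_*\mathcal L(n)$ over definable open neighborhoods of $s$. Then
$1\notin Z$.

Suppose that $f_*\mathcal L(n)$ is of finite type. Choose a finite definable
open covering $(U_\mu)$ of $S$ and finitely many generators
$\theta_{\mu\nu}$ over each $U_\mu$. As $\ev$ is $\mathcal O_S$-linear,
$Z\cap U_\mu$ is the common zero set of the holomorphic functions
$\ev(\theta_{\mu\nu})$. So $Z$ is a closed analytic subset of $S$. By
Claim~\ref{claim:far}, applied to the finitely many $\theta_{\mu\nu}$, it
contains all $s$ of sufficiently large absolute value. Since $S$ is connected,
the identity theorem gives $Z=S$. This contradicts $1\notin Z$ and proves
Theorem~\ref{thm:main}. \qed

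\end{document}
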